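\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\newenvironment{pf}{\par\noindent\underline{Proof:} }{\par\noindent QED\par\medskip}

\title{A short proof of the Heegaard splitting formula\\
in Seiberg-Witten Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\em Je n'ai fait celle-ci plus longue que parce que je n'ai pas eu le
loisir de la faire plus courte.}

(Pascal)

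\begin{abstract}
\noindent Let $Y$ be a closed three-manifold with $b^1(Y)>0$. Marcolli's
Heegaard splitting formula expresses the Euler characteristic of the
Seiberg-Witten Floer homology of $Y$ as the intersection number of the
moduli spaces of monopoles on the two handlebodies, inside the moduli
space of their overlap. We give a short and complete proof. The three
moduli spaces are infinite dimensional, and we show that each is a
Hilbert manifold with an orientation of its own. The analysis consists of
classical boundary problems for the Laplacian and Aronszajn's theorem.
The signs are compared by splitting a Mayer-Vietoris sequence with a
partition of unity.
\end{abstract}

\tableofcontents

\section{Introduction}

Casson's invariant counts the intersections of the representation
varieties of the two handlebodies in a Heegaard splitting. Taubes
\cite{T} showed that the signs in this count are given by spectral flow.
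Marcolli stated the Seiberg-Witten counterpart in \cite[Theorem 5.4]{Ma}.
If $Y$ is the union of handlebodies $Y_1$ and $Y_2$ that overlap in a
collar $Y_0$, and $\cM_l$ is the moduli space of irreducible monopoles on
$Y_l$, then $\chi(SWH_*(Y))$ is the intersection number of $\cM_1$ and
$\cM_2$ in $\cM_0$. Her argument is an outline, which refers to \cite{T}
for the analysis and for the comparison of signs.

The closest later work deals with these two steps separately. Nguyen
\cite{Ng1} proved that the monopoles on a three-manifold with boundary
form a Banach manifold, by means of pseudodifferential projections. In
the instanton case, Himpel, Kirk and Lesch \cite{HKL} gave a second proof
of Taubes' comparison of signs, based on Calder\'on projectors, an
infinite dimensional Maslov index and an adiabatic limit. There are also
intersection formulae for the Seiberg-Witten invariant in which the neck
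is stretched and the pieces have cylindrical ends \cite{Ch}, \cite{Ng2}.
These concern different moduli spaces.

Our proof uses none of these results. The smoothness of $\cM_l$ comes
from inverting one Laplacian. For the signs, we observe that the
deformation complexes at any two monopoles are isomorphic through
operators of the form ``identity plus compact''. Such an isomorphism has
a Leray-Schauder sign. On $Y_l$ this sign defines the orientation, and on
$Y$ it is the parity of the spectral flow. The formula then says that the
sign is multiplicative in the Mayer-Vietoris sequence. In particular we
never have to follow a path of boundary problems from one critical point
to another. The metric is arbitrary, and no perturbation is needed beyond
the one that defines the Floer complex.

Three points in the statement of \cite{Ma} have to be made precise.
First, the $\cM_l$ are treated there as zero sets of Fredholm maps,
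whereas they are infinite dimensional \cite{Ng1}. We therefore have to
define their orientations and their intersection number. The definitions
reduce to the usual ones in finite dimensions, and the orientation of
$\cM_l$ involves only $Y_l$. Second, the gauge group on $Y_0$ must retain
the $Spin_c$ structure of $Y$; see Remark \ref{spinc}. Third, as in
\cite{Ma}, one overall sign is a matter of normalization, since the Floer
grading is fixed by choosing a base point.

The use of three overlapping pieces is taken from \cite{T} and \cite{Ma}.
Orienting a Hilbert manifold by the Leray-Schauder sign goes back to
Elworthy and Tromba \cite{ET}, and the use of complex linear models is
familiar from \cite{D}. The link between this sign and the parity of a
path of operators is due to Fitzpatrick and Pejsachowicz \cite{FP}. Our
last step imitates the multiplicativity of torsion \cite{Mi}. Unique
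continuation modulo gauge is known by other methods \cite[Section 7]{KM},
\cite{Ng1}. We derive it in the unitary gauge of the physics literature,
with the help of a truncation argument that appears in \cite{Ba}.

\vspace{.3cm}

\noindent 2020 Mathematics Subject Classification: 57R57, 57R58, 58B15.

\section{Definitions and notation}

Let $Y$ be a closed connected oriented Riemannian three-manifold with
$b^1(Y)>0$. Fix a $Spin_c$ structure with spinor bundle $S\otimes L$, a
smooth connection $A_0$ on $L$, and an integer $k>2$. Forms are imaginary
valued, and $\langle\ ,\ \rangle$ is the real inner product. We write
$\Lambda^p_s$ for the $p$-forms of class $L^2_s$, and $E_s$ for the
$L^2_s$ pairs $v=(\alpha,\phi)$ of a 1-form and a spinor. Note that
$L^2_k\subset C^1$. Two bounded operators are {\em congruent}, written
$P\equiv Q$, if $P-Q$ is compact.

Let $\rho\in\Lambda^1_{k-1}$ be co-closed. A {\em monopole} is an $L^2_k$
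pair $x=(A,\psi)$ of a connection and a spinor such that
\[ \cF(x):=\bigl(*F_A-\sigma(\psi,\psi)-2\rho,\ \partial_A\psi\bigr)=0 . \]
Here $\partial_A$ is the Dirac operator, and $\sigma$ is defined by
$\langle\sigma(\psi,\phi),\alpha\rangle
=-\frac12\langle\alpha\cdot\psi,\phi\rangle$. The pair is {\em
irreducible} if $\psi$ is not identically zero. The group $\cG(N)$ of
$L^2_{k+1}$ maps $N\to U(1)$ acts on pairs over $N\subset Y$ by
$\lambda x=(A-\lambda^{-1}d\lambda,\lambda\psi)$. The infinitesimal
action, its formal adjoint, and the derivative of $\cF$ are
\begin{gather*}
G_xf=(-df,f\psi),\qquad
G_x^*(\alpha,\phi)=-d^*\alpha+i\langle i\psi,\phi\rangle,\\
T_x(\alpha,\phi)=\bigl(*d\alpha-2\sigma(\psi,\phi),\
\partial_A\phi+\alpha\cdot\psi\bigr).
\end{gather*}
The operator $T_x$ is formally self-adjoint, and
$G_x^*G_x=\Delta+|\psi|^2$. For every $x$ we have
\begin{equation}\label{bianchi}
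G_x^*\cF(x)=0,
\end{equation}
as one sees by pairing with a test function $f$ and using
$df\cdot\psi=\partial_A(f\psi)-f\partial_A\psi$. By (\ref{bianchi}) and
gauge equivariance, a monopole has a {\em deformation complex}
\begin{equation}\label{complex}
0\to\Lambda^0_{k+1}\xrightarrow{\,G_x\,}E_k\xrightarrow{\,T_x\,}E_{k-1}
\xrightarrow{\,G_x^*\,}\Lambda^0_{k-2}\to0,
\end{equation}
which we place in degrees $0,\dots,3$. Only the terms of order zero
depend on $x$. By Rellich's theorem, the differentials at any two
monopoles are congruent.

Let $\cM_C$ be the set of monopoles on $Y$ modulo $\cG(Y)$. Floer
homology is defined for generic $\rho$, for which $\cM_C$ is finite and
each monopole $x$ on $Y$ is irreducible and non-degenerate. The latter
means that
\[ \cL_x:\Lambda^0_k\oplus E_k\to\Lambda^0_{k-1}\oplus E_{k-1},\qquad
\cL_x(f,v)=(G_x^*v,\ T_xv+G_xf), \]
is invertible. We fix any such $\rho$. For $a=[x]$ and $b=[y]$, the
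relative Morse index $\mu(a)-\mu(b)$ is the spectral flow of $\cL$ along
a path from $x$ to $y$, and one sets $\mu(a_0)=0$ at a base point $a_0$.
The Floer complex is freely generated by $\cM_C$, it is graded by $\mu$
modulo an even integer, and its boundary has degree $-1$. Hence
\begin{equation}\label{euler}
\chi(SWH_*(Y))=\sum_{a\in\cM_C}(-1)^{\mu(a)} .
\end{equation}
(For the periodic $\ZZ$-graded version, $\chi$ is taken over one period.)
Nothing else about the boundary operator will be used.

Given a Heegaard splitting along a surface $\Sigma$ of genus $g$, thicken
the handlebodies $Y_1$ and $Y_2$ so that they overlap in
$Y_0=\Sigma\times[-1,1]$. Note that $g\ge b^1(Y)\ge1$. Put
$\cG_l=\cG(Y_l)$ for $l=1,2$, and let $\cG_0\subset\cG(Y_0)$ be the
subgroup generated by their restrictions. It contains the identity
component. For $l=0,1,2$, let $\hat\cB_l$ be the space of irreducible
pairs on $Y_l$ modulo $\cG_l$, and let $\cM_l\subset\hat\cB_l$ be the set
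of monopoles. No boundary condition is imposed. Solving a Neumann problem
puts a pair in Coulomb gauge. The remaining symmetries, an extension of a
lattice by $U(1)$, act freely and properly. So $\hat\cB_l$ is a Hilbert
manifold with tangent spaces $E_k/\im G_x$. We denote the complex
(\ref{complex}) by $C(x)$ on $Y$ and by $C_l(x)$ on $Y_l$.

Besides the Sobolev theorems and interior elliptic estimates, we quote
three classical results.

\medskip

\noindent{\bf (H)} {\em Hodge theory} \cite[Chapter 5]{Ta}. On a compact
manifold with boundary, the following are Fredholm of index zero from
$L^2_{s+2}$ to $L^2_s$, for integers $s\ge0$: the scalar Laplacian and
$\partial_{A_0}^2$, with Dirichlet conditions, and the Laplacian on
1-forms, with the boundary conditions $\alpha_{tan}=0$ and $d^*\alpha=0$.
The de Rham complex of the spaces $\Lambda^p_{k+1-p}$ computes the real
cohomology.

\medskip

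\noindent{\bf (U)} {\em Unique continuation} \cite[Theorem and Remark
3]{Ar}. On a connected Riemannian manifold, let $\phi$ be a section of
class $L^2_{2,loc}$ of a bundle with a $C^1$ connection. Suppose that
locally $|\nabla^*\nabla\phi|\le C(|\phi|+|\nabla\phi|)$ almost
everywhere. If $\phi$ vanishes on a non-empty open set, then $\phi=0$.
Extending by zero, one gets the same conclusion if $\phi$ and
$\nabla\phi$ vanish on a non-empty open subset of the boundary.

\medskip

\noindent{\bf (S)} {\em The Leray-Schauder sign} \cite[Section 8]{De}.
For an invertible operator $u\equiv1$ on a real Hilbert space $V$, let
$\sgn u=(-1)^m$, where $m$ is the sum of the algebraic multiplicities of
the negative eigenvalues. Then $\sgn$ is continuous and multiplicative.
From the definition, it is invariant under conjugation by any
isomorphism, it is $+1$ if $u$ is complex linear, and
$\sgn u=\sgn(u|_{V'})\sgn(u|_{V/V'})$ if $V'$ is a closed subspace with
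$uV'=V'$.

\section{Monopoles on the Pieces}

In this section we show that the $\cM_l$ are manifolds, and that $\cM_1$
and $\cM_2$ inject into $\cM_0$.

\subsection{Unique Continuation}

In the next two lemmas $N\subset Y$ is a connected three dimensional
submanifold, possibly with boundary, and Sobolev conditions are local.

\begin{lem}\label{nodal}
Let $(A,\psi)$ be an irreducible $L^2_k$ pair on $N$ with
$\partial_A\psi=0$. Then $U=\{\psi\ne0\}$ is connected and dense in $N$,
and $U\cap\partial N$ is dense in $\partial N$.
\end{lem}

\begin{pf}
By the Weitzenb\"ock formula (U) applies to $\psi$, so $U$ is dense. If
$\psi$ vanished on an open subset of $\partial N$, the Dirac equation
would make its normal derivative vanish there too, against (U). Now let
$\psi'$ equal $\psi$ on one component of $U$ and zero elsewhere. It is
locally Lipschitz, so its derivative vanishes almost everywhere on its
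zero set. Thus $\partial_A\psi'=0$, and $\psi'$ is of class $L^2_2$ in
the interior. By (U) it cannot vanish on an open set, so $U$ has no other
component.
\end{pf}

In particular an irreducible monopole remains irreducible on each piece,
and we have restriction maps $j_l^*:\cM_l\to\cM_0$ for $l=1,2$.

\begin{lem}\label{unitary}
Let $x=(A,\psi)$ be an $L^2_k$ pair on $N$ such that $\psi$ has no zeros
and $\nabla_A^*\nabla_A\psi$ is locally bounded. Let $v=(\alpha,\phi)$,
with $\alpha\in L^2_{k-1}$ and $\phi\in L^2_k$, satisfy
\[ T_xv=0,\qquad \langle i\psi,\phi\rangle=0\ \text{ pointwise}. \]
Suppose that $v$ vanishes on a non-empty open subset of $N$, or that
$\alpha_{tan}$ and $\phi$ vanish on a non-empty open subset of
$\partial N$. Then $v=0$.
\end{lem}

\begin{pf}
Write $\nabla=\nabla_A$, and let $O$ stand for any term locally bounded
by a multiple of $|\phi|+|\nabla\phi|$. The equation $T_xv=0$ gives
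$d\alpha=O$ and $|\alpha||\psi|=|\partial_A\phi|$, so $\alpha=O$. By the
Weitzenb\"ock formula,
\[ \nabla^*\nabla\phi=-\partial_A(\alpha\cdot\psi)+O=-(d^*\alpha)\psi+O . \]
Applying the Laplacian to $\langle i\psi,\phi\rangle=0$ gives
$\langle i\psi,\nabla^*\nabla\phi\rangle=O$. Since $(d^*\alpha)\psi$ is a
real multiple of $i\psi$, we get $d^*\alpha=O$. Hence
$\nabla^*\nabla\phi=O$, which is the inequality in (U).

On an open part of the boundary where $\alpha_{tan}$ and $\phi$ vanish,
the equation $\partial_A\phi+\alpha\cdot\psi=0$ reads
$\nabla_\nu\phi=-\alpha(\nu)\psi$, with $\nu$ the unit normal. This is a
real multiple of $i\psi$. It is also orthogonal to $i\psi$, by
differentiating $\langle i\psi,\phi\rangle=0$. So $\nabla\phi=0$ there.
In both cases (U) gives $\phi=0$, and then $\alpha=0$.
\end{pf}

\begin{corol}\label{puregauge}
Let $x$ be an irreducible monopole on $Y_l$. If $v=(\alpha,\phi)\in E_k$
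satisfies $T_xv=0$, and $\alpha_{tan}$ and $\phi$ vanish on
$\partial Y_l$, then $v=G_xh$ for some $h\in\Lambda^0_{k+1}$ that
vanishes on $\partial Y_l$.
\end{corol}

\begin{pf}
On $U=\{\psi\neq0\}$ put $f=i\langle i\psi,\phi\rangle/|\psi|^2$, which
vanishes on $U\cap\partial Y_l$. By Lemma \ref{nodal} and the
Weitzenb\"ock formula, Lemma \ref{unitary} applies to $v-G_xf$ on $U$. So
$v=G_xf$ on $U$, and by density $d\alpha=0$ on $Y_l$. For a handlebody or
a collar, $H^1(Y_l)\to H^1(\partial Y_l)$ is injective. Since
$\alpha_{tan}=0$, we have $\alpha=-dh$. As $U$ is connected, we can
choose the constant so that $h=f$ on $U$. By density, $\phi=h\psi$ on
$Y_l$ and $h=0$ on $\partial Y_l$.
\end{pf}

\subsection{Deformation Complex}

\begin{defin}
A complex $C=(C^0\xrightarrow{\delta_0}C^1\xrightarrow{\delta_1}C^2
\xrightarrow{\delta_2}C^3)$ of real Hilbert spaces is {\em regular} if
$\delta_0$ is injective with closed range, $\im\delta_1=\ker\delta_2$,
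and $\delta_2$ is onto. We write $H(C)=\ker\delta_1/\im\delta_0$ for its
only cohomology space.
\end{defin}

\begin{prop}\label{regular}
For every irreducible monopole $x$ on $Y_l$, the complex $C_l(x)$ is
regular. Moreover $\partial_{A_0}:L^2_k\to L^2_{k-1}$ is onto on $Y_l$.
\end{prop}

\begin{pf}
We drop the subscript $x$. The map $G$ is injective because $x$ is
irreducible, and it has closed range because it is congruent to $(-d,0)$.
By (H) and integration by parts, $G^*G=\Delta+|\psi|^2$ is invertible
under Dirichlet conditions. So $G^*$ is onto.

Consider $\Box=T^2+GG^*$, as a map to $E_{k-1}$ from
\[ \{u=(\alpha,\phi)\in E_{k+1}:\ \alpha_{tan}=0,\ d^*\alpha=0,\ \phi=0
\text{ on }\partial Y_l\}. \]
It is congruent to $\Delta\oplus\partial_{A_0}^2$, so it has index zero
by (H). For $u$ in the domain, $G^*u$ vanishes on the boundary, and
Green's formula gives $\langle\Box u,u\rangle=\|Tu\|^2+\|G^*u\|^2$ in
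$L^2$. If $\Box u=0$, then $u=Gh$ as in Corollary \ref{puregauge}, and
$\|u\|^2=\langle h,G^*u\rangle=0$. Thus $\Box$ is invertible.

Given $w\in E_{k-1}$ with $G^*w=0$, solve $\Box u=w$. Since $G^*T=0$, the
function $f=G^*u$ satisfies $G^*Gf=0$. It vanishes on the boundary, so
$f=0$ and $w=T(Tu)$. This proves regularity.

Likewise, under Dirichlet conditions $\partial_{A_0}^2$ has index zero,
and its kernel consists of harmonic spinors that vanish on the boundary.
By Lemma \ref{nodal} it is invertible, so $\partial_{A_0}$ is onto.
\end{pf}

\begin{corol}\label{manifold}
$\cM_l$ is a submanifold of $\hat\cB_l$, and $T_{[x]}\cM_l=H(C_l(x))$.
\end{corol}

\begin{pf}
Let $\Pi$ be a bounded projection of $E_{k-1}$ onto $\ker G_x^*$. The map
$(\Pi,G_y^*):E_{k-1}\to\ker G_x^*\oplus\Lambda^0_{k-2}$ is invertible for
$y=x$, hence for $y$ near $x$. By (\ref{bianchi}), the equation $\cF=0$
is then equivalent to $\Pi\cF=0$ near $x$. By Proposition \ref{regular},
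the restriction of $\Pi\cF$ to a slice through $x$ is a submersion at
$x$.
\end{pf}

\subsection{Restriction to the Collar}

The next result serves only to identify $\cM_1$ and $\cM_2$ with their
images.

\begin{prop}\label{inject}
For $l=1,2$, the map $j_l^*$ and its differential are injective.
\end{prop}

\begin{pf}
Suppose $T_xv=0$ on $Y_l$ and $v=G_xf$ on $Y_0$. Extend $f$ to $Y_l$.
Then $v-G_xf$ vanishes on $\partial Y_l\subset Y_0$, and Corollary
\ref{puregauge} gives $v\in\im G_x$. So the differential is injective.

Now let $x$ and $x'$ be irreducible monopoles on $Y_l$ that are gauge
equivalent on $Y_0$. Let $U$ be the connected set of interior points
where $\psi\ne0$. Let $V\subset U$ be the non-empty open set of points
near which $x$ and $x'$ are gauge equivalent. The Hermitian product $c$
of $\psi'$ with $\psi$ satisfies $|c|=|\psi|^2$ on $V$. So it has no
zeros on a small ball $B\subset U$ around a given point of
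$U\cap\overline V$. Both spinors are of class $L^2_{k+1}\subset C^2$ in
the interior, so a gauge transformation of $x'$ over $B$ makes $c$
positive. Then $x'=x$ on $V\cap B$. As $\cF$ is quadratic,
\[ T_m(x'-x)=\cF(x')-\cF(x)=0,\qquad m=\tfrac12(x+x'). \]
Since $c>0$, the spinor $\psi+\psi'$ has no zeros and
$\langle i(\psi+\psi'),\psi'-\psi\rangle=0$. Lemma \ref{unitary} gives
$x'=x$ on $B$. Hence $V=U$.

The local gauge equivalences are unique, so $x'=\lambda x$ on $U$. By
density $A-A'$ is closed on $Y_l$. On any ball or half-ball $B$ write
$A-A'=dh$. Then $\lambda e^{-h}$ is constant on $U\cap B$, which is
connected and dense in $B$ by Lemma \ref{nodal}. So $\lambda$ extends to
an element of $\cG_l$, and $x'=\lambda x$ everywhere.
\end{pf}

\section{Orientation and Morse Index}

In this section we attach a sign to certain isomorphisms of complexes. We
use it first to orient the $\cM_l$, and then to compute the Morse index
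modulo two.

\subsection{Comparison of Complexes}

\begin{lem}\label{factor}
Let $P,Q:V\to W$ be congruent surjections of Hilbert spaces, real or
complex. Then $P=Qu$ for an invertible $u\equiv1$. For fixed $Q$ and $P$
near $Q$, we can take $u$ continuous in $P$, with $u=1$ at $P=Q$.
\end{lem}

\begin{pf}
Let $R$ be a right inverse of $Q$ and put $u_0=1+R(P-Q)$, so that
$Qu_0=P$. For $P$ near $Q$, take $u=u_0$. In general $u_0$ has index
zero, and $\im u_0+\ker Q=V$ because $P$ is onto. So $\im u_0$ has a
complement $Z\subset\ker Q$. Add to $u_0$ an operator $V\to Z$ that
restricts to an isomorphism $\ker u_0\to Z$.
\end{pf}

\begin{defin}
Two regular complexes $C$ and $C'$ are {\em congruent} if they have the
same spaces and congruent differentials. A {\em comparison}
$\Theta:C\to C'$ is an isomorphism of complexes with $\Theta^i\equiv1$ in
every degree. Its sign is $\sgn\Theta=\prod_i\sgn\Theta^i$.
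\end{defin}

\begin{lem}\label{compare}
(i) Congruent regular complexes admit a comparison $\Theta:C\to C'$ with
$\Theta^0=1$ and $\Theta^3=1$. For fixed $C'$ and $C$ near $C'$, it can
be taken continuous in $C$.

(ii) A comparison $\Theta:C\to C$ satisfies $\sgn\Theta=\sgn H(\Theta)$.
\end{lem}

\begin{pf}
(i) We apply Lemma \ref{factor} three times. It gives $\Theta^2$ with
$\delta_2'\Theta^2=\delta_2$. Next, $\Theta^2\delta_1$ and $\delta_1'$
are congruent surjections onto $\ker\delta_2'$, so it gives $u$ with
$\delta_1'u=\Theta^2\delta_1$. Finally, $u\delta_0$ and $\delta_0'$ are
congruent injections into $\ker\delta_1'$ with closed range. Applied to
their adjoints, the lemma gives an invertible $w\equiv1$ on
$\ker\delta_1'$ with $wu\delta_0=\delta_0'$. Extend $w$ by the identity
on the orthogonal complement, and put $\Theta^1=wu$. Each step is
continuous in $C$ near $C'$.

(ii) The filtration $\im\delta_0\subset\ker\delta_1\subset C^1$ has
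successive quotients $C^0$, $H(C)$ and $\ker\delta_2$. The filtration
$\ker\delta_2\subset C^2$ has successive quotients $\ker\delta_2$ and
$C^3$. These identifications commute with $\Theta$. When $\sgn\Theta$ is
expanded by (S), every factor other than $\sgn H(\Theta)$ occurs twice.
\end{pf}

\subsection{Orientation}

Let $K$ and $K'$ be complex Hilbert spaces. A real linear isomorphism
$u:\RR^n\oplus K\to\RR^n\oplus K'$ is {\em admissible} if
$u\equiv1\oplus Z$ with $Z$ complex linear. Such a $Z$ has index zero, so
it can be chosen invertible, and we put
$\sgn u=\sgn\bigl((1\oplus Z)^{-1}u\bigr)$. By (S), this does not depend
on $Z$ and is multiplicative. If $K=K'=0$ it is the sign of the
determinant.

\begin{defin}\label{orient}
An {\em orientation} of a Hilbert manifold $M$, modelled on
$\RR^n\oplus K$, is a collection of isomorphisms
$e:\RR^n\oplus K\to T_pM$, called {\em frames}, each with a sign $s(e)$,
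such that:

(1) for two frames at the same point, $e^{-1}e'$ is admissible and has
sign $s(e)s(e')$;

(2) near each point there is a continuous field of frames of constant
sign.

\noindent The orientation is {\em reversed} by changing all the signs.
\end{defin}

To orient $\cM_l$ we compare $C_l(x)$ with a complex in which forms and
spinors are uncoupled. Consider on $Y_l$ the de Rham complex
\[ \Lambda^0_{k+1}\xrightarrow{-d}\Lambda^1_k\xrightarrow{*d}
\Lambda^1_{k-1}\xrightarrow{-d^*}\Lambda^0_{k-2}. \]
By (H), it is the direct sum of an exact complex and of its cohomology.
The Betti numbers are $(1,g,0,0)$ for $l=1,2$, and $(1,2g,1,0)$ for
$l=0$. Since $g\ge1$, we can put on the cohomology summand a differential
that is injective on $H^0$ and maps $H^1$ onto $H^2$. This change of
finite rank makes the complex regular. Let $C_l^\circ$ be its direct sum
with $\partial_{A_0}:L^2_k\to L^2_{k-1}$, placed in degrees $1$ and $2$.
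By Proposition \ref{regular}, $C_l^\circ$ is regular. It is congruent to
every $C_l(x)$, and after a choice of basis
\[ H(C_l^\circ)=\RR^{n_l}\oplus K_l,\qquad n_1=n_2=g-1,\quad n_0=2g-2, \]
where $K_l$ is the kernel of $\partial_{A_0}$ on $Y_l$.

\begin{prop}\label{oriented}
For all irreducible monopoles $x$ on $Y_l$ and all comparisons
$\Theta:C_l^\circ\to C_l(x)$, take $H(\Theta)$ as a frame at $[x]$, with
sign $\sgn\Theta$. These frames form an orientation of $\cM_l$.
\end{prop}

\begin{pf}
Lemma \ref{compare}(i) gives a comparison $C_l^\circ\to C_l(x)$, and
comparisons of $C_l(x)$ with $C_l(y)$ that are continuous in $y$ near
$x$. This proves (2).

For (1), take comparisons $\Theta$ at $x$ and $\Theta'$ at $\lambda x$.
Multiplication of spinors by $\lambda$ is an isomorphism
$C_l(x)\to C_l(\lambda x)$, which identifies the two descriptions of
$T_{[x]}\cM_l$. So $e^{-1}e'=H(\Theta^{-1}\lambda^{-1}\Theta')$. Lemma
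\ref{factor} gives a complex linear invertible $\Xi\equiv1$ on $L^2_k$
spinors with $\lambda\partial_{A_0}\lambda^{-1}\Xi=\partial_{A_0}$.
Extend $\Xi$ by the identity to the rest of $C_l^\circ$. Then
$\Gamma=\lambda^{-1}\Xi$ is an automorphism of the complex $C_l^\circ$,
and $H(\Gamma)=1\oplus Z$ with $Z$ complex linear. Moreover
\[ \Gamma^{-1}\Theta^{-1}\lambda^{-1}\Theta'
=\Xi^{-1}\,(\lambda\Theta^{-1}\lambda^{-1})\,\Theta' \]
is a comparison of $C_l^\circ$ with itself, of sign
$\sgn\Theta\,\sgn\Theta'$. Now (1) follows from Lemma \ref{compare}(ii).
\end{pf}

Up to reversal, this orientation does not depend on the model. Indeed, by
Lemmas \ref{compare}(i) and \ref{factor}, two models are related by a
comparison that is the direct sum of one on forms and a complex linear
one on spinors. It changes all frames by one admissible isomorphism and
all signs by one factor.

\subsection{Morse Index}

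\begin{prop}\label{morse}
Let $x$ and $y$ be monopoles on $Y$ that represent $a,b\in\cM_C$. Then
$C(x)$ and $C(y)$ are exact. Any comparison $\Theta:C(x)\to C(y)$ with
$\Theta^0=1$ and $\Theta^3=1$ satisfies
\[ \sgn\Theta=\sgn(\cL_x^{-1}\cL_y)=(-1)^{\mu(a)-\mu(b)} . \]
\end{prop}

\begin{pf}
Let $P:E_k\to\Lambda^0_{k-1}$ and $R:\Lambda^0_k\to E_{k-1}$ be operators
such that $PG_x$ and $G_x^*R$ are invertible. Then
$E_k=\im G_x\oplus\ker P$ and $E_{k-1}=\im R\oplus\ker G_x^*$. The
operator
\begin{equation}\label{PR}
(f,v)\mapsto(Pv,\ T_xv+Rf)
\end{equation}
is the direct sum of two isomorphisms and of $T_x:\ker P\to\ker G_x^*$.
So it is invertible if and only if $C(x)$ is exact. The choice $P=G_x^*$,
$R=G_x$ gives $\cL_x$. Hence $C(x)$ is exact, and so is $C(y)$.

The operator $\cL'=(1\oplus\Theta^2)^{-1}\cL_y(1\oplus\Theta^1)$ also has
the form (\ref{PR}), with $P=G_y^*\Theta^1$ and $R=(\Theta^2)^{-1}G_y$.
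Along the segment from $\cL_x$ to $\cL'$, both $PG_x$ and $G_x^*R$ equal
the invertible operator $(1-t)G_x^*G_x+tG_y^*G_y$. So the segment
consists of invertible operators, all congruent to $\cL_x$. Thus
$\sgn(\cL_x^{-1}\cL')=1$, which gives the first equality.

For the second, let $\cL_t$, $0\le t\le1$, be the self-adjoint operators
along a path from $x$ to $y$. Choose $0=t_0<\dots<t_m=1$, and real
numbers $c_i$ outside the spectrum of $\cL_t$ for $t\in[t_{i-1},t_i]$.
Put $c_0=c_{m+1}=0$. Modulo two, the spectral flow is $\sum_{i=0}^mN_i$,
where $N_i$ counts the eigenvalues of $\cL_{t_i}$ between $c_i$ and
$c_{i+1}$. The sign of $\cL_0^{-1}(\cL_t-c_i)$ is constant on
$[t_{i-1},t_i]$. Passing from $c_i$ to $c_{i+1}$ at $t_i$ multiplies it
by the sign of $(\cL_{t_i}-c_i)^{-1}(\cL_{t_i}-c_{i+1})$, an operator
with exactly $N_i$ negative eigenvalues.
\end{pf}

\section{The Intersection Formula}

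\subsection{Intersection Number}

Let $e_1$, $e_2$ be frames of $\cM_1$, $\cM_2$ at points with the same
image $p\in\cM_0$, and let $e_0$ be a frame at $p$. Write
$e_l=H(\Theta_l)$. For $l=1,2$, the map $e_0^{-1}\,dj_l^*\,e_l$ is
induced by $\Theta_l$, followed by restriction to $Y_0$, followed by
$\Theta_0^{-1}$. Since $\Theta_l\equiv1$ and $\Theta_0\equiv1$, its block
$K_l\to K_0$ is congruent to the restriction of harmonic spinors, which
is complex linear. Its other blocks have finite rank.

This has two consequences. First, the interior estimate
\[ \|\phi\|_{L^2_k(Y_l)}\le C\bigl(\|\phi\|_{L^2_k(Y_0)}
+\|\phi\|_{L^2(Y_l)}\bigr),\qquad\phi\in K_l, \]
shows that $dj_l^*$ has closed range. By Proposition \ref{inject},
$j_l^*\cM_l$ is an injectively immersed submanifold of $\cM_0$. Second,
since $n_1+n_2=n_0$, the operator
\begin{equation}\label{u}
u=e_0^{-1}(dj_1^*+dj_2^*)(e_1\oplus e_2):\
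\RR^{n_0}\oplus(K_1\oplus K_2)\to\RR^{n_0}\oplus K_0
\end{equation}
is admissible whenever it is invertible.

\begin{defin}
The intersection at $p$ is {\em transverse} if $u$ is invertible. Its
sign is then
\[ \epsilon(p)=s(e_0)\,s(e_1)\,s(e_2)\,\sgn u . \]
If the intersection is finite and transverse, the {\em intersection
number} is $j_1^*\cM_1\cdot j_2^*\cM_2=\sum_p\epsilon(p)$.
\end{defin}

By Definition \ref{orient}, $\epsilon(p)$ does not depend on the frames.
It changes sign when one of the three orientations is reversed. For
finite dimensional manifolds, with all $K_l=0$, this is the usual
definition.

\subsection{Heegaard Splittings}

\begin{thm}\label{main}
For every Heegaard splitting of $Y$, the manifolds $j_1^*\cM_1$ and
$j_2^*\cM_2$ meet transversally in $\cM_0$. Restriction identifies
$\cM_C$ with their intersection, and
\begin{equation}\label{signs}
\epsilon(a)\,\epsilon(b)=(-1)^{\mu(a)-\mu(b)}\qquad
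\text{for all }a,b\in\cM_C .
\end{equation}
Hence, if the orientation of $\cM_0$ is normalized so that the base point
of the Floer grading counts positively,
\[ \chi(SWH_*(Y))=j_1^*\cM_1\cdot j_2^*\cM_2 . \]
If $\cM_C$ is empty, both sides are zero.
\end{thm}

\begin{pf}
{\bf The points.} Suppose $j_1^*[x_1]=j_2^*[x_2]$. By the definition of
$\cG_0$, there are $\lambda_l\in\cG_l$ with
$\lambda_1x_1=\lambda_2x_2$ on $Y_0$, and these glue to a monopole on
$Y$. Suppose next that two monopoles on $Y$ satisfy $y=\lambda_lx$ on
$Y_l$ for $l=1,2$. Then $\lambda_1^{-1}\lambda_2$ fixes the irreducible
pair $x|_{Y_0}$. So $\lambda_1=\lambda_2$ on $Y_0$, and $[x]=[y]$. Thus
$\cM_C$ is identified with the intersection.

\medskip

\noindent{\bf Transversality.} A monopole $x$ on $Y$ gives an exact
sequence of complexes
\[ 0\to C(x)\xrightarrow{\ \iota\ }C_1(x)\oplus C_2(x)
\xrightarrow{\ r\ }C_0(x)\to0, \]
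where $\iota v=(v|_{Y_1},-v|_{Y_2})$ and
$r(v_1,v_2)=v_1|_{Y_0}+v_2|_{Y_0}$. Let $\beta_1+\beta_2=1$ be a
partition of unity, with $\beta_l$ supported in the interior of $Y_l$.
Then $q(v_1,v_2)=\beta_1v_1-\beta_2v_2$ satisfies $q\iota=1$. The maps
$\iota$, $r$ and $q$ do not depend on $x$.

Write $\delta_x$ for all the differentials. By Proposition \ref{morse},
$C(x)$ is exact, so it carries a bounded operator $h_x$ of degree $-1$
with $\delta_xh_x+h_x\delta_x=1$. Then
\[ q_x=\delta_xh_xq+h_xq\delta_x \]
is a chain map, and $q_x\iota=1$. Therefore
\[ \Phi_x=(q_x,r):C_1(x)\oplus C_2(x)\to C(x)\oplus C_0(x) \]
is an isomorphism of complexes. On cohomology it induces
$dj_1^*+dj_2^*$, which is thus invertible.

\medskip

\noindent{\bf The signs.} Let $a=[x]$ and $b=[y]$. Choose a comparison
$\Theta:C(x)\to C(y)$ as in Lemma \ref{compare}(i), and construct
$\Phi_y$ from $h_y=\Theta h_x\Theta^{-1}$. Then $\Phi_y\equiv\Phi_x$. In
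each degree, $\Phi_y^{-1}\Phi_x$ is the identity on $\im\iota$ and on the
quotient by $\im\iota$. By (S), it has sign $+1$.

For $z=x,y$ choose comparisons $\Theta_{l,z}:C_l^\circ\to C_l(z)$, and
put
\[ \Psi_z=(1\oplus\Theta_{0,z})^{-1}\,\Phi_z\,
(\Theta_{1,z}\oplus\Theta_{2,z}):\
C_1^\circ\oplus C_2^\circ\to C(z)\oplus C_0^\circ . \]
Then $H(\Psi_z)$ is the operator $u_z$ of (\ref{u}), in the frames
$H(\Theta_{l,z})$. The composite $\Psi_y^{-1}(\Theta\oplus1)\Psi_x$ is a
comparison of $C_1^\circ\oplus C_2^\circ$ with itself, and it induces
$u_y^{-1}u_x$. We compute its sign in two ways: by Lemma
\ref{compare}(ii), and degree by degree using (S). Since
$\Phi_y^{-1}\Phi_x$ contributes $+1$, we obtain
\[ \sgn u_x\,\sgn u_y
=\sgn\Theta\,\prod_{l=0}^2\sgn\Theta_{l,x}\,\sgn\Theta_{l,y}. \]
This says that $\epsilon(a)\epsilon(b)=\sgn\Theta$, and Proposition
\ref{morse} gives (\ref{signs}). Taking $b=a_0$, with $\mu(a_0)=0$ and
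$\epsilon(a_0)=1$, we get $\epsilon(a)=(-1)^{\mu(a)}$. The formula
follows from (\ref{euler}).
\end{pf}

\begin{rem}\label{spinc}
{\rm One may divide by all of $\cG(Y_0)$ instead of $\cG_0$. The
manifold $\cM_0$ covers the resulting space, with covering group
$\cG(Y_0)/\cG_0\cong H^2(Y;\ZZ)$, and its orientation descends by the
proof of Proposition \ref{oriented}. At an intersection point downstairs
we have $x_1=\lambda x_2$ on $Y_0$ for a unique $\lambda$. Gluing by
$\lambda$ produces a monopole for the $Spin_c$ structure twisted by the
class of $\lambda$ in $H^2(Y;\ZZ)$. So the intersection downstairs is the
disjoint union of the sets $\cM_C$ for all $Spin_c$ structures. In this
language, Theorem \ref{main} computes the contribution of the points that
belong to the given structure. Some such distinction is necessary in any
formula for a single $Spin_c$ structure.}
\end{rem}

\end{document}
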